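\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autf}{\operatorname{Autf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\bdd}{\operatorname{bdd}^{\mathrm{u}}}
\newcommand{\bu}{\mathrm{bu}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}

\title{Total Morley sequences without large cardinals}
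\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that, in any first-order theory and over any set of
hyperimaginaries, every tuple begins a total Morley sequence for bounded
ultraimaginary independence. Hanson obtained this from an Erd\H{o}s cardinal.
Our sequence can be linked to each of its Lascar conjugates by a number of
concatenations at most eight times their Lascar distance.
\end{abstract}
\maketitle

\section{Introduction}

A Morley sequence over $A$ should be an indiscernible sequence that depends on
nothing but $A$. This can be made precise in an arbitrary theory. Call two
infinite sequences \emph{neighbors} over $A$ if one of them, followed by the
other, is $A$-indiscernible. Let $\approx_A$ be the equivalence relation
generated by this graph. Neighbors have the same Lascar strong type over $A$.
An $A$-indiscernible sequence is \emph{based on} $A$ if its $\approx_A$-class
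is as large as possible, that is, if it contains the whole Lascar strong type
of the sequence. The notion goes back to Shelah \cite{Shelah}. A Morley
sequence of an $A$-invariant global type is based on $A$, since any two such
sequences have a common continuation. Over an arbitrary set, however, a type
need not have invariant or even non-forking global extensions.

Hanson \cite{Hanson}, building on work of Wagner \cite{Wagner}, approached these
sequences through \emph{bounded ultraimaginary independence}. One writes
$b\ind^{\bu}_A c$ when every ultraimaginary which is bounded over both $Ab$ and
$Ac$ is bounded over $A$. An infinite $A$-indiscernible sequence $I$ is a
\emph{total $\ind^{\bu}$-Morley sequence} if $J\ind^{\bu}_A J'$ whenever $J+J'$
has the Ehrenfeucht--Mostowski type of $I$ over $A$. Full definitions are given
in Subsections \ref{sub:mt} and \ref{sub:ultra}.

\begin{fact}[\cite{Hanson}]\label{fac:Hanson}
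Let $T$ be a complete theory and $A$ a set of parameters.
\begin{enumerate}
\item For all $b,c$ there is $c'\equiv_A c$ with $b\ind^{\bu}_A c'$.
\item An $A$-indiscernible sequence is a total $\ind^{\bu}$-Morley sequence
over $A$ iff it is based on $A$.
\item If there is an Erd\H{o}s cardinal $\kappa(\alpha)>|Ab|+|T|$, then $b$
begins a total $\ind^{\bu}$-Morley sequence over $A$.
\end{enumerate}
\end{fact}

Whether a large cardinal is needed in (3) was left open in \cite{Hanson}, and we
know of no later progress. The difficulty is that $\ind^{\bu}$ lacks finite
character. For instance, two interleaved increasing $\omega$-sequences in a
dense linear order determine the same cut, and their finite pieces do not
detect this. In ZFC, Hanson constructs indiscernible sequences whose finite
consecutive blocks are independent. The Erd\H{o}s cardinal is what allows him to
pass to infinite blocks. We show that it can be dispensed with.

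\begin{mainA}[Simplified version]
In every complete theory, for all $A$ and $b$, there is a total
$\ind^{\bu}$-Morley sequence over $A$ which begins with $b$.
\end{mainA}

The full statement, in Subsection \ref{sub:results}, allows hyperimaginary
parameters and gives a bound which is the same for all theories. The proof
does not use Fact \ref{fac:Hanson}.

Our method comes from the proof by Kaplan, Miller and Simon \cite{KMS} that a
non-trivial Lascar equivalence relation on a KP strong type is not smooth. They
apply to automorphism groups the weakly generic formulas of Newelski and
Petrykowski \cite{NP}, as Pel\'aez had done in his thesis. The heart of their
construction is a recurrence property \cite[Proposition 4.10]{KMS}: a weakly
generic formula has finitely many translates such that every translate meets one
of them. They use it to return to a given neighborhood by automorphisms of large
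Lascar displacement.

Here the same property gives an upper bound. The finitely many translates can be
approximated inside \emph{any} model. As a result, if $N$ is a model in weakly
generic position over a model $M$, then every automorphism which fixes some
model is a product of five automorphisms fixing $M$ or $N$. This is Main Theorem
B. It yields a strengthening of $\ind^{\bu}$ in which the number of steps is
bounded. That relation does have finite character, so the Erd\H{o}s--Rado
theorem can do the work of the Erd\H{o}s cardinal. The long sequence to which we
apply it is read off from an array. This part of the argument is a quantitative
variant of Hanson's tree construction, which in turn follows Kaplan and Ramsey
\cite{KR}.

\subsubsection*{Organization of the paper}
The rest of this section contains the definitions and the precise results.
Section \ref{sec:wg} collects what we need about weak genericity. Section
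\ref{sec:small} treats finite tuples in small theories. It is not used later,
but it shows the idea in its simplest form and has a consequence for countable
saturated structures. Main Theorem B is proved in Section \ref{sec:two}, and
Main Theorem A in Section \ref{sec:general}.

\subsection{Model-theoretic preliminaries}\label{sub:mt}

Let $T$ be a complete theory. Fix a cardinal $\kappa=\beth_\kappa>|T|$ and a
$\kappa$-saturated, strongly $\kappa$-homogeneous model $\C$. All tuples,
parameter sets and models are \emph{small}, that is, of size less than $\kappa$.
Models are elementary submodels of $\C$ and are identified with enumerations of
themselves. A set of tuples is \emph{closed} if it is type-definable over a
small set. Projections of closed sets are closed. A closed set which is
invariant under $\Aut(\C/B)$ is type-definable over $B$.

Throughout, we fix a hyperimaginary $e=a/E$, where $E$ is an equivalence
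relation type-definable over $\emptyset$, and we put
\[
\Gamma=\Aut(\C/e)=\{\sigma\in\Aut(\C)\mid E(a,\sigma(a))\}.
\]
Any small set of hyperimaginaries can be coded by one such $e$; see
\cite{Casanovas}. A reader interested only in real parameters may take $E$ to be
equality.

We write $u\equiv_e v$ if $v\in\Gamma u$. This holds iff
$\exists a'\,(E(a,a')\wedge au\equiv a'v)$. Hence $\equiv_e$ is closed and, by
compactness, can be checked on finite subtuples. We write $u\equiv_{eb}v$ for
$bu\equiv_e bv$. A sequence is \emph{$eb$-indiscernible} if any two increasing
finite subsequences of the same length are related by $\equiv_{eb}$. By
compactness, infinite indiscernible sequences can be stretched as usual.

\begin{defn}
A \emph{representative} is an element of $\Gamma a$. An \emph{$e$-model} is a
model containing a representative. We write $u\sim_b v$ if $u\equiv_K v$ for
some $e$-model $K$ containing $b$, and $u\sim v$ when $b$ is empty.
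\end{defn}

An automorphism which fixes a representative belongs to $\Gamma$. For a model
$K$ we put $G_K=\Aut(\C/K)$. The group $\Autf(\C/e)$ of \emph{Lascar strong
automorphisms} is generated by the groups $G_K$ for $e$-models $K$. The
\emph{Lascar distance} $d$ is the distance in the graph which joins two tuples
when they begin an infinite $e$-indiscernible sequence. Two tuples have the same
\emph{Lascar strong type} over $e$ iff their distance is finite.

\begin{rem}\label{rem:models}
We recall two standard observations.
\begin{enumerate}
\item If $u,v$ begin an infinite $eb$-indiscernible sequence, then $u\sim_b v$.
To see this, stretch the sequence until two of its terms have the same type over
a fixed $e$-model containing $b$. Then move these terms to $u,v$ by an element
of $\Gamma$ fixing $b$.
\item If $u\sim_b v$, then there is $w$ such that each of the pairs $u,w$ and
$v,w$ begins an infinite $eb$-indiscernible sequence. Indeed, if $u\equiv_K v$,
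take a Morley sequence over $Kuv$ of a global coheir of $\tp(u/K)$.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:closed}
The relation $\sim_b$ is closed. It is the intersection of the relations
$\sim_{b_0}$, where $b_0$ ranges over the finite subtuples of $b$.
\end{lem}

\begin{proof}
Fix an $e$-model $K_0$ containing $b$. We claim that for every subtuple $b_0$ of
$b$,
\[
u\sim_{b_0}v\iff\exists z\,(z\equiv_{eb_0}K_0\ \wedge\ uz\equiv vz).
\]
The implication from right to left is clear. For the other, let $K$ be an
$e$-model containing $b_0$ with $u\equiv_K v$. The closed set
$\{z\mid z\equiv_{eb_0}K_0\}$ is $G_K$-invariant, so it is defined by a partial
type over $K$. This type is finitely satisfiable in $K$, and every tuple $z$ from
$K$ satisfies $uz\equiv vz$. The claim follows by compactness. Both assertions
of the lemma follow from the claim, again by compactness.
\end{proof}

We need Ramsey theory in two forms. The first is a consequence of the
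Erd\H{o}s--Rado theorem and the second of the finite Ramsey theorem.

\begin{fact}\label{fac:ramsey}\leavevmode
\begin{enumerate}
\item \cite[Lemma 7.2.12]{TZ} Let $\mu\geq|T|+|a|$ and
$\lambda=\beth_{(2^\mu)^+}$. Let $\langle b_\beta\mid\beta<\lambda\rangle$ be a
sequence of tuples of one length, at most $\mu$. Then there is an
$a$-indiscernible sequence $\langle c_i\mid i<\omega\rangle$ such that for every
$n$ there are $\beta_0<\dots<\beta_{n}$ with
$c_0\dots c_{n}\equiv_a b_{\beta_0}\dots b_{\beta_{n}}$.
\item \cite{Pestov} Give $\Aut(\Q,<)$ the topology of pointwise convergence on
the discrete set $\Q$. Every continuous action of this group on a non-empty
compact Hausdorff space has a fixed point.
\end{enumerate}
\end{fact}

\subsection{Preliminaries on ultraimaginaries}\label{sub:ultra}

An \emph{ultraimaginary} is a class $u/F$, where $F$ is an
$\Aut(\C)$-invariant equivalence relation on tuples of some small length. It is
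\emph{bounded over} $eb$ if its orbit under $\Aut(\C/eb)$ is small. We denote
the collection of such ultraimaginaries by $\bdd(eb)$. Thus
\[
b\ind^{\bu}_e c\iff\bdd(eb)\cap\bdd(ec)=\bdd(e).
\]

\begin{lem}\label{lem:bdd}
We have $u/F\in\bdd(eb)$ iff $F(u,v)$ holds for every $v\sim_b u$.
\end{lem}

\begin{proof}
Suppose the orbit is small. If a conjugate of $u$ over $eb$ begins an infinite
$eb$-indiscernible sequence, then all terms of the sequence are $F$-equivalent.
Otherwise, stretching it would give $\kappa$ inequivalent conjugates. Now apply
Remark \ref{rem:models}(2).

Conversely, the stated condition passes to every conjugate $u'$ of $u$ over
$eb$. So $u'/F$ is determined by the type of $u'$ over a fixed $e$-model
containing $b$. There are fewer than $\kappa$ such types.
\end{proof}

\subsection{Context}

The following relation is a version of $\ind^{\bu}$ in which steps are counted.

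\begin{defn}
For $n\geq2$, write $b\ind^n_e c$ if for all tuples $u\sim v$ there are
$u=u_0,u_1,\dots,u_n=v$ such that $u_j\sim_b u_{j+1}$ for even $j<n$ and
$u_j\sim_c u_{j+1}$ for odd $j<n$.
\end{defn}

\begin{prop}\label{prop:basic}\leavevmode
\begin{enumerate}
\item The relation $\ind^n_e$ is $\Gamma$-invariant and passes to subtuples. It
holds if one side is empty.
\item If $b_0\ind^n_e c_0$ for all finite subtuples $b_0$ of $b$ and $c_0$ of
$c$, then $b\ind^n_e c$.
\item If $b\ind^n_e c$, then $b\ind^{\bu}_e c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) is immediate from the definition.

(2) Fix $u\sim v$. For finite $b_0,c_0$, consider the set of chains from $u$ to
$v$ of the kind required by $b_0\ind^n_e c_0$. It is non-empty, and by Lemma
\ref{lem:closed} it is type-definable over $abcuv$. These sets decrease as $b_0$
and $c_0$ grow, so they have a common element. By Lemma \ref{lem:closed}, this
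element is a chain as required for $b$ and $c$.

(3) Let $u/F\in\bdd(eb)\cap\bdd(ec)$ and $v\sim u$. Choose a chain
$u_0,\dots,u_n$ from $u$ to $v$. For each $j<n$ there is $\sigma_j$ which maps
$u_j$ to $u_{j+1}$ and fixes an $e$-model containing $b$ or $c$. By Lemma
\ref{lem:bdd}, $\sigma_j$ fixes $u/F$. By induction, $F(u,u_j)$ for all $j$. So
$F(u,v)$, and Lemma \ref{lem:bdd} gives $u/F\in\bdd(e)$. The inclusion
$\bdd(e)\subseteq\bdd(eb)\cap\bdd(ec)$ is clear.
\end{proof}

Write $\rho$ for the distance in the graph on $\omega$-sequences which joins $I$
to $J$ when $I+J$ or $J+I$ is $e$-indiscernible.

\subsection{Results}\label{sub:results}

\begin{mainA}
Let $T$ be a complete theory, $e$ a hyperimaginary and $b$ a tuple. There is an
$e$-indiscernible sequence $I=\langle b_i\mid i<\omega\rangle$ with $b_0=b$ such
that:
\begin{enumerate}
\item $J\ind^9_e J'$ whenever $J+J'$ has the Ehrenfeucht--Mostowski type of $I$
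over $e$. In particular, $I$ is a total $\ind^{\bu}$-Morley sequence over $e$.
\item $d(I,I')\leq\rho(I,I')\leq 8\,d(I,I')$ for all $I'\equiv_e I$. In
particular, $I$ is based on $e$.
\end{enumerate}
\end{mainA}

The proof rests on the following theorem, which makes Fact \ref{fac:Hanson}(1)
uniform.

\begin{mainB}
For all $e$-models $M$ and $N_0$ there is $N\equiv_e N_0$ such that
\[
G_K\subseteq G_M\,G_N\,G_M\,G_N\,G_M\qquad\text{for every $e$-model }K.
\]
In particular, for all tuples $b,c$ there is $c'\equiv_e c$ with
$b\ind^5_e c'$.
\end{mainB}

We do not claim that the constants are optimal. Recall that $T$ is
\emph{$G$-compact} if equality of Lascar strong types over $\emptyset$ is a
closed relation on tuples of every length.

\begin{cor}
Let $M,N$ be as in Main Theorem B. Then $G_M$ and $G_N$ generate $\Autf(\C/e)$.
For $e=\emptyset$, the theory $T$ is $G$-compact iff
$\Autf(\C)=(G_MG_N)^n$ for some $n<\omega$.
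\end{cor}

\begin{proof}
The first assertion is immediate. If $\Autf(\C)=(G_MG_N)^n$, then all finite
Lascar distances are at most $4n$, by Remark \ref{rem:models}(2). So $T$ is
$G$-compact.

Conversely, suppose $T$ is $G$-compact. Newelski \cite{Newelski} proved that a
type-definable Lascar strong type has finite diameter. Let $m$ be the diameter
of the Lascar strong type of $M$. By Remark \ref{rem:models}(1), every
$\sigma\in\Autf(\C)$ agrees on $M$ with a product of $m$ automorphisms, each
fixing a model. Hence $\sigma\in(G_MG_N)^{2m}G_M$.
\end{proof}

\section{Lemmas on weak genericity}\label{sec:wg}

The notions in this section are those of \cite{NP} and \cite[Section 4]{KMS},
with a $\Gamma$-orbit in place of a Lascar strong type. We include the short
proofs. Fix a $\Gamma$-orbit $Y$. Formulas have their free variables in the
corresponding tuple $y$, and may have parameters anywhere in $\C$.

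\begin{defn}
A formula is \emph{$Y$-generic} if finitely many of its $\Gamma$-translates cover
$Y$. A formula $\varphi$ is \emph{$Y$-weakly generic} if $\varphi\vee\psi$ is
$Y$-generic for some $\psi$ which is not $Y$-generic. A tuple $c$ is
\emph{weakly generic over} $B$ if every formula in $\tp(c/B)$ is
$\Gamma c$-weakly generic.
\end{defn}

We omit $Y$ when it is understood. All these notions are $\Gamma$-invariant. The
last one is preserved when $B$ is made smaller or $c$ is re-indexed. A formula
which is implied on $Y$ by a (weakly) generic formula is (weakly) generic. The
formula ``true'' is weakly generic, and every weakly generic formula has a
solution in $Y$. Finally, a finite disjunction of translates of one non-generic
formula is non-generic.

\begin{lem}\label{lem:ideal}\leavevmode
\begin{enumerate}
\item If $\varphi_1\vee\varphi_2$ is weakly generic, then so is $\varphi_1$ or
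$\varphi_2$.
\item Let $\pi(y)$ be a partial type over $B$ whose finite conjunctions are
weakly generic. Then $\pi$ has a realization in $Y$ which is weakly generic over
$B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\psi$ be non-generic with $\varphi_1\vee\varphi_2\vee\psi$ generic. If
$\varphi_2\vee\psi$ is generic, then $\varphi_2$ is weakly generic. If not,
$\varphi_2\vee\psi$ witnesses that $\varphi_1$ is.

(2) Add to $\pi$ the condition $y\in Y$ and the negations of all formulas over
$B$ which are not weakly generic. If the result were inconsistent, a finite
conjunction from $\pi$ would imply on $Y$ a finite disjunction of formulas which
are not weakly generic. This contradicts (1).
\end{proof}

The next lemma is the form of \cite[Proposition 4.10]{KMS} that we need.

\begin{lem}\label{lem:rec}
Let $\varphi$ be weakly generic. There are $\sigma_1,\dots,\sigma_m\in\Gamma$
such that for every $\tau\in\Gamma$, one of the formulas
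$\tau(\varphi)\wedge\sigma_i(\varphi)$ is weakly generic.
\end{lem}

\begin{proof}
Choose a non-generic $\psi$ and $\sigma_1,\dots,\sigma_m\in\Gamma$ such that the
formulas $\sigma_i(\varphi\vee\psi)$ cover $Y$. Given $\tau$, put
\[
\chi=\bigvee_{i}\bigl(\tau(\varphi)\wedge\sigma_i(\varphi)\bigr),\qquad
\psi'=\tau(\psi)\vee\bigvee_i\sigma_i(\psi).
\]
The generic formula $\tau(\varphi\vee\psi)$ implies $\chi\vee\psi'$ on $Y$, and
$\psi'$ is non-generic. So $\chi$ is weakly generic. Now apply Lemma
\ref{lem:ideal}(1).
\end{proof}

\begin{lem}\label{lem:lift}
Suppose $b$ contains a representative and $c$ is weakly generic over $b$. Then
there are $e$-models $M\supseteq b$ and $N\supseteq c$ such that $N$ is weakly
generic over $M$.
\end{lem}

\begin{proof}
Choose $e$-models $M_0\supseteq b$ and $N_0\supseteq c$, enumerated so that $c$
is a subtuple of $N_0$. The projection $\Gamma N_0\to\Gamma c$ is onto. So a
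formula in the variables of $c$ is $\Gamma c$-generic iff it is
$\Gamma N_0$-generic. It follows that every formula in $\tp(c/b)$ is
$\Gamma N_0$-weakly generic.

By Lemma \ref{lem:ideal}(2), there is $N_1\in\Gamma N_0$ which is weakly generic
over $M_0$ and whose subtuple $c_1$ corresponding to $c$ realizes $\tp(c/b)$.
Take $\tau\in\Aut(\C/b)$ with $\tau(c_1)=c$. Since $b$ contains a
representative, $\tau\in\Gamma$. Put $M=\tau(M_0)$ and $N=\tau(N_1)$.
\end{proof}

\section{The small case}\label{sec:small}

In this section $e=\emptyset$, and $T$ is a countable theory with a countable
saturated model $M$. Countability of the type spaces lets us replace a complete
type by one formula, so Lemma \ref{lem:rec} applies directly.

\begin{thm}\label{thm:small}
Let $b$ be a finite tuple from $M$ and $V=\Aut(M/b)$. There are $g\in\Aut(M)$
and a finite set $F\subseteq\Aut(M)$ such that
\[
\Aut(M)=F\,V\,g\,V\,g^{-1}\,V.
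\]
\end{thm}

\begin{proof}
Let $Y=\Gamma b$. The types over $b$ of those elements of $Y$ which are weakly
generic over $b$ form a non-empty, closed, countable set. Let $r(b,y)$ be an
isolated point of this set, isolated by $\varphi(b,y)$. Choose $g\in\Aut(M)$
such that $g(b)$ realizes $r(b,y)$.

By Lemma \ref{lem:rec}, there are $b_1,\dots,b_m\in Y$ such that for each
$b'\in Y$, some $\varphi(b',y)\wedge\varphi(b_i,y)$ is weakly generic. This
property depends only on the type of $b_1\dots b_m$. So we may assume that
$b_i=f_i(b)$ with $f_i\in\Aut(M)$.

Let $h\in\Aut(M)$ and $b'=h(b)$. By Lemma \ref{lem:ideal}(2), for some $i$ there
is $c\in Y$ which is weakly generic over $b'b_i$ and satisfies
$\varphi(b',y)\wedge\varphi(b_i,y)$. By the choice of $\varphi$, both $r(b',c)$
and $r(b_i,c)$ hold. By saturation, there is such a $c$ in $M$. By homogeneity,
$c=hvg(b)=f_iv'g(b)$ for some $v,v'\in V$. Therefore $h\in f_iVgVg^{-1}V$.
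\end{proof}

In the terminology of Rosendal \cite{Rosendal}, Theorem \ref{thm:small} shows
that the automorphism group of every countable saturated structure is coarsely
bounded. He proved this for $\omega$-stable theories.

\section{The case of two models}\label{sec:two}

We return to arbitrary $T$ and $e$. There is no longer an isolated type, and the
finite set in Lemma \ref{lem:rec} varies with the formula. At the cost of two
more factors, we eliminate that set by moving it into a model.

\begin{thm}\label{thm:two}
Let $M,N$ be $e$-models with $N$ weakly generic over $M$. Then
$G_K\subseteq G_MG_NG_MG_NG_M$ for every $e$-model $K$.
\end{thm}

\begin{proof}
Let $r(x,y)=\tp(M,N/\emptyset)$, let $\sigma\in G_K$, and put $M'=\sigma(M)$. We
first find $N_1,M_1,N_2$ such that
\begin{equation}\label{eq:path}
r(M,N_1),\qquad r(M_1,N_1),\qquad r(M_1,N_2),\qquad r(M',N_2).
\end{equation}
By compactness, it suffices to do this with one formula $\varphi(x,y)\in r$ in
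place of $r$. Put
\[
\theta(x,x')=\exists y\,\bigl(\varphi(x,y)\wedge\varphi(x',y)\bigr).
\]
The formula $\varphi(M,y)$ is $\Gamma N$-weakly generic. By Lemma \ref{lem:rec},
there are $x_1,\dots,x_m\in\Gamma M$ such that every $x\in\Gamma M$ satisfies
$\bigvee_i\theta(x,x_i)$.

The set $\Gamma M$ is closed and $G_K$-invariant, hence type-definable over $K$.
So there is a formula $\delta(x)$ over $K$, true on $\Gamma M$, such that
\[
\C\models\exists x_1\dots x_m\,\forall x\,
\Bigl(\delta(x)\to\bigvee_i\theta(x,x_i)\Bigr).
\]
Only finitely many variables occur here. Since $K\prec\C$, there are witnesses
$k_1,\dots,k_m$ in $K$. As $\delta(M)$ holds, we have $\theta(M,k_i)$ for some
$i$. As $\sigma$ fixes $k_i$, we also have $\theta(M',k_i)$. This gives the
required configuration for $\varphi$, and proves \eqref{eq:path}.

The four conditions in \eqref{eq:path} now provide, in turn, automorphisms
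$g_1,g_3\in G_M$ and $g_2,g_4\in G_N$ such that
\begin{align*}
g_1(M,N)&=(M,N_1), & g_1g_2(M,N)&=(M_1,N_1),\\
g_1g_2g_3(M,N)&=(M_1,N_2), & g_1g_2g_3g_4(M,N)&=(M',N_2).
\end{align*}
For example, $g_1^{-1}(M_1,N_1)=(g_1^{-1}(M_1),N)$ realizes $r$, so some
$g_2\in G_N$ maps $M$ to $g_1^{-1}(M_1)$. Finally,
$(g_1g_2g_3g_4)^{-1}\sigma$ fixes $M$.
\end{proof}

\begin{cor}\label{cor:five}
If $b$ contains a representative and $c$ is weakly generic over $b$, then
$b\ind^5_e c$.
\end{cor}

\begin{proof}
Take $M\supseteq b$ and $N\supseteq c$ as in Lemma \ref{lem:lift}. If $u\sim v$,
then $v=\sigma(u)$, where $\sigma$ fixes an $e$-model. Write $\sigma$ as a
product of five factors by Theorem \ref{thm:two}. Applying the factors to $u$
one at a time gives the required chain.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
By Lemma \ref{lem:ideal}(2), some $N\in\Gamma N_0$ is weakly generic over $M$,
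and Theorem \ref{thm:two} applies. For the second assertion, take
$c'\in\Gamma c$ weakly generic over $ab$. Then use Corollary \ref{cor:five} and
Proposition \ref{prop:basic}(1).
\end{proof}

\section{The general case}\label{sec:general}

We want a long sequence which is independent across each of its cuts. The next
lemma shows that it is enough for the part before a cut to have an independent
copy over the part after it.

\begin{lem}\label{lem:nine}
If $b\ind^5_e b'$ and $b\sim_c b'$, then $b\ind^9_e c$.
\end{lem}

\begin{proof}
Choose $\tau$ which fixes an $e$-model containing $c$ and maps $b$ to $b'$. If
$u\sim_{b'}v$, then
\[
u\sim_c\tau^{-1}(u)\sim_b\tau^{-1}(v)\sim_c v.
\]
A chain witnessing $b\ind^5_e b'$ has two $\sim_{b'}$-steps. Replacing each of
them in this way gives an alternating chain of length nine.
\end{proof}

The copies will be stored in an array with one coordinate for each cut.

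\begin{defn}
For an ordinal $\alpha\geq1$, let $P_\alpha$ be the set of pairs $(\beta,\eta)$,
where $\beta<\alpha$ and $\eta:\{\gamma\mid\beta<\gamma<\alpha\}\to\Q$ has finite
support. Let $0<\gamma<\alpha$.
\begin{enumerate}
\item In the \emph{$\gamma$-th action} of $\Aut(\Q,<)$ on $P_\alpha$, an element
$g$ fixes $(\beta,\eta)$ if $\beta\geq\gamma$. If $\beta<\gamma$, it replaces
$\eta(\gamma)$ by $g(\eta(\gamma))$.
\item For $q\in\Q$, the \emph{slice} $P^q_\gamma$ consists of those
$(\beta,\eta)\in P_\alpha$ such that $\beta<\gamma$, $\eta(\gamma)=q$, and $\eta$
vanishes above $\gamma$.
\end{enumerate}
\end{defn}

The actions for different $\gamma$ commute. Each slice $P^q_\gamma$ is a copy of
$P_\gamma$, by forgetting the coordinates from $\gamma$ on. Extending functions
by zero, we regard the sets $P_\alpha$ as an increasing chain. This chain is
continuous at limits, and $P_\gamma=P^0_\gamma$. The set $P_{\alpha+1}$ is the
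disjoint union of the slices $P_\alpha^q$ for $q\in\Q$ and one new point
$(\alpha,\emptyset)$.

Until further notice, let $b$ be a tuple containing $a$.

\begin{defn}
An \emph{$\alpha$-array} is a family $B=\langle b_t\mid t\in P_\alpha\rangle$ of
elements of $\Gamma b$. We write $B^q_\gamma$ for its restriction to
$P^q_\gamma$, viewed as a $\gamma$-array. The array is \emph{good} if for all
$0<\gamma<\alpha$:
\begin{enumerate}
\item[(a)] permuting the indices by the $\gamma$-th action does not change the
$\Gamma$-orbit of $B$;
\item[(b)] $B^1_\gamma$ is weakly generic over $B^0_\gamma$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:array}
There is a good $\alpha$-array for every small $\alpha\geq1$.
\end{prop}

\begin{proof}
We construct an increasing chain of good arrays. For $\alpha=1$, take the single
entry $b$. At limits take unions. Condition (a) is preserved there because
$\equiv_e$ can be checked on finite subtuples.

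Suppose $B$ is a good $\alpha$-array. Let $\Sigma$ be the set of
$(\alpha+1)$-arrays $D$ such that
\begin{enumerate}
\item[(i)] $D^q_\alpha\equiv_e B$ for all $q\in\Q$;
\item[(ii)] $D^{q'}_\alpha$ is weakly generic over $D^q_\alpha$ whenever $q<q'$.
\end{enumerate}

\emph{The set $\Sigma$ is type-definable over $a$.} Being an array and
satisfying (i) are closed conditions. Given (i), condition (ii) says that
$\neg\varphi(D^q_\alpha,D^{q'}_\alpha)$ holds for all $q<q'$ and all formulas
$\varphi(x,y)$ over $\emptyset$ such that $\varphi(B,y)$ is not
$\Gamma B$-weakly generic. This is a closed condition too. Finally, $\Sigma$ is
$\Gamma$-invariant.

\emph{The set $\Sigma$ is non-empty.} By compactness, it suffices to satisfy (i)
and (ii) for finitely many rationals. Choose the corresponding slices in
increasing order, each in $\Gamma B$ and weakly generic over the earlier ones.
This is possible by Lemma \ref{lem:ideal}(2). The entry at the new point can be
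$b$.

\emph{The set $\Sigma$ is invariant under the $\gamma$-th action for
$0<\gamma\leq\alpha$.} The $\alpha$-th action permutes the slices
$D^q_\alpha$ and preserves their order. For $\gamma<\alpha$, the $\gamma$-th
action re-indexes each of these slices by a permutation of $P_\alpha$. This
preserves (i) because $B$ satisfies (a). It preserves (ii) because weak
genericity does not depend on the indexing.

Let $Z$ be the space of complete types over $a$ of elements of $\Sigma$. It is
non-empty and compact. Each of the actions induces an action of $\Aut(\Q,<)$ on
$Z$. These are continuous, since a formula involves only finitely many indices.
They commute, so the set of common fixed points of any collection of them is
closed and invariant under the others. By Fact \ref{fac:ramsey}(2) and
induction, any finitely many of the actions have a common fixed point. By
compactness, all of them do.

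Let $D$ realize a common fixed point. Then $D$ satisfies (a). Applying an
element of $\Gamma$, we may assume by (i) that $D^0_\alpha=B$. Now (b) holds for
$\gamma<\alpha$ because it holds in $B$, and for $\gamma=\alpha$ by (ii). So $D$
is a good array extending $B$.
\end{proof}

\begin{cor}\label{cor:long}
For every small $\lambda\geq1$ there is a sequence
$\langle b_\beta\mid\beta<\lambda\rangle$ in $\Gamma b$ such that for all
$0<\gamma<\lambda$,
\[
\langle b_\beta\mid\beta<\gamma\rangle\ind^9_e
\langle b_\beta\mid\gamma\leq\beta<\lambda\rangle.
\]
\end{cor}

\begin{proof}
Let $B$ be a good $\lambda$-array, and let $b_\beta$ be its entry at
$(\beta,0)$, where $0$ is the zero function. Fix $\gamma$ and put
$c=\langle b_\beta\mid\gamma\leq\beta<\lambda\rangle$. The $\gamma$-th action
fixes the indices of $c$ and permutes the slices $P^q_\gamma$. Any increasing
finite tuple of rationals can be moved by $\Aut(\Q,<)$ to any other of the same
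length. So by (a), the sequence $\langle B^q_\gamma\mid q\in\Q\rangle$ is
$ec$-indiscernible. Remark \ref{rem:models}(1) gives
$B^0_\gamma\sim_c B^1_\gamma$.

The tuple $B^0_\gamma$ contains a representative. By (b) and Corollary
\ref{cor:five}, $B^0_\gamma\ind^5_e B^1_\gamma$. Lemma \ref{lem:nine} now gives
$B^0_\gamma\ind^9_e c$. Since $B^0_\gamma$ contains $b_\beta$ for every
$\beta<\gamma$, we are done.
\end{proof}

By passing to subtuples, Corollary \ref{cor:long} holds for every tuple $b$, so
we drop the assumption that $b$ contains $a$.

\begin{proof}[Proof of Main Theorem A]
Let $\mu=|T|+|a|+|b|$ and $\lambda=\beth_{(2^\mu)^+}$. Since
$\kappa=\beth_\kappa$, the cardinal $\lambda$ is small. Apply Fact
\ref{fac:ramsey}(1) to the sequence given by Corollary \ref{cor:long}. We obtain
an $e$-indiscernible sequence $I$ such that every finite increasing subsequence
of $I$ is $\Gamma$-conjugate to an increasing subsequence of the long sequence.
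After applying an element of $\Gamma$, we may assume that $I$ begins with $b$.

(1) Suppose $J+J'$ has the Ehrenfeucht--Mostowski type of $I$ over $e$. Let
$J_0$ and $J_0'$ be finite subsequences of $J$ and $J'$. Then $J_0+J_0'$ is
$\Gamma$-conjugate to an increasing subsequence of the long sequence. By
Corollary \ref{cor:long} and Proposition \ref{prop:basic}(1),
$J_0\ind^9_e J_0'$. Proposition \ref{prop:basic}(2) gives $J\ind^9_e J'$, and
Proposition \ref{prop:basic}(3) gives $J\ind^{\bu}_e J'$.

(2) An $e$-indiscernible sequence of order type $\omega+\omega$ extends to one
of order type $\omega\cdot\omega$. The consecutive $\omega$-blocks of the latter
form an $e$-indiscernible sequence. Hence $d\leq\rho$.

For the other inequality, choose an $\omega$-sequence $J$ such that $I+J$ is
$e$-indiscernible. Then $\rho(I,J)\leq1$, and $I\ind^9_e J$ by (1). Suppose
$I\sim I'$, and let $I=u_0,\dots,u_9=I'$ be a chain as in the definition of
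$\ind^9_e$. The distance $\rho$ is $\Gamma$-invariant. For even $j$, an element
of $\Gamma$ fixing $I$ maps $u_j$ to $u_{j+1}$, so
$\rho(I,u_{j+1})=\rho(I,u_j)$. For odd $j$, an element of $\Gamma$ fixing $J$
does so, and therefore
\[
\rho(I,u_{j+1})\leq1+\rho(J,u_{j+1})=1+\rho(J,u_j)\leq2+\rho(I,u_j).
\]
There are four odd $j<9$, so $\rho(I,I')\leq8$.

By invariance, $\rho(I_1,I_2)\leq8$ for all $I_1,I_2\in\Gamma I$ with
$I_1\sim I_2$. By Remark \ref{rem:models}(1), this applies to every edge of the
Lascar graph on $\Gamma I$. Thus $\rho(I,I')\leq8\,d(I,I')$.
\end{proof}

The same count shows that a single indiscernible sequence generates the Lascar
graph on a type, up to a constant factor.

\begin{cor}
Let $b_0,b_1$ be the first two terms of the sequence in Main Theorem A. Join two
elements of $\Gamma b$ if, in some order, they form a $\Gamma$-conjugate of
$(b_0,b_1)$. The distance in this graph lies between $d$ and $8d$. In
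particular, its connected components are the Lascar strong types over $e$
contained in $\Gamma b$.
\end{cor}

\begin{proof}
Every edge is an edge of the Lascar graph. For the upper bound, note that
$b_0\ind^9_e b_1$, and repeat the proof of Main Theorem A(2) with $(b_0,b_1)$ in
place of $(I,J)$.
\end{proof}

\begin{thebibliography}{KMS14}

\bibitem[Cas11]{Casanovas}
E. Casanovas, \emph{Simple theories and hyperimaginaries}, Lecture Notes in
Logic 39, Cambridge University Press, 2011.

\bibitem[Han24]{Hanson}
J. Hanson, \emph{Bounded ultraimaginary independence and its total Morley
sequences}, Model Theory 3 (2024).

\bibitem[KMS14]{KMS}
I. Kaplan, B. Miller and P. Simon, \emph{The Borel cardinality of Lascar strong
types}, J. London Math. Soc. (2) 90 (2014). Numbering follows the January 2013
version, arXiv:1301.1197.

\bibitem[KR20]{KR}
I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. 22
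(2020), 1423--1474.

\bibitem[New03]{Newelski}
L. Newelski, \emph{The diameter of a Lascar strong type}, Fund. Math. 176
(2003), 157--170.

\bibitem[NP06]{NP}
L. Newelski and M. Petrykowski, \emph{Weak generic types and coverings of groups
I}, Fund. Math. 191 (2006), 201--225.

\bibitem[Pes98]{Pestov}
V. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans.
Amer. Math. Soc. 350 (1998), 4149--4165.

\bibitem[Ros21]{Rosendal}
C. Rosendal, \emph{Coarse geometry of topological groups}, Cambridge Tracts in
Mathematics 223, Cambridge University Press, 2021.

\bibitem[She80]{Shelah}
S. Shelah, \emph{Simple unstable theories}, Ann. Math. Logic 19 (1980),
177--203.

\bibitem[TZ12]{TZ}
K. Tent and M. Ziegler, \emph{A course in model theory}, Lecture Notes in Logic
40, Cambridge University Press, 2012.

\bibitem[Wag15]{Wagner}
F. O. Wagner, \emph{Plus ultra}, J. Math. Log. 15 (2015).

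\end{thebibliography}

\end{document}
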